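\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{float}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwInput{KwInput}{Input}
\usepackage[hidelinks,bookmarks=false]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\kca{{\sc $k$-CA}}
\newcommand{\bs}[1]{\mathbb{#1}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sm}{\mathcal S}
\newcommand{\subs}{\subseteq}
\DeclareMathOperator{\cl}{cl}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.91\linewidth}
\centering\underline{#1}\par\smallskip\raggedright
\emph{Input:} #2\par\emph{Output:} #3\end{minipage}}\end{center}}

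\title{A short proof of constant-factor approximability\\
for minimum-cost $k$-node-connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\sc $k$-Connectivity Augmentation} asks for a cheapest set of permitted edges
that raises the node-connectivity of a graph from $k$ to $k+1$. Belgi and Nutov
recently obtained the first constant ratios for all $n$ and $k$, namely $13/4$
for directed graphs and $17/3$ for undirected graphs, relative to the biset LP.
We give a shorter, self-contained proof, which also lowers the ratios to $3$
and $5$. The algorithm is combinatorial. Its one new ingredient is that a known
primal--dual procedure leaves a free choice of root nodes, over which we can
average.
\end{abstract}

\section{Introduction}
Can the node-connectivity of a network be raised by one, in polynomial time, at
a cost within a constant factor of the optimum? The question goes back to Ravi
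and Williamson~\cite{RW} and was answered only recently, by Belgi and
Nutov~\cite{BN}. Their directed algorithm has ratio $13/4$. It makes three
purchases, the last of which rounds an LP solution and prunes it twice. Their
undirected algorithm has ratio $17/3$ and ends with a different procedure.
We prove their theorem with two purchases, which serve for both kinds of graph.

Call a directed (undirected) graph on $n$ nodes \textbf{$k$-connected} if $n>k$
and deleting fewer than $k$ nodes always leaves it strongly connected
(connected). Throughout, $d=n-k\ge2$, and instances are assumed feasible.

\problem{{\sc $k$-Connectivity Augmentation} ({\kca})}
{An integer $k$, a $k$-connected graph $G=(V,E)$, and permitted edges $L$ with costs $c_e\ge0$.}
{A cheapest $J\subs L$ whose addition makes $G$ $(k+1)$-connected.}

\begin{theorem}\label{thm:augmentation}
There are combinatorial polynomial-time algorithms for {\kca} with LP-relative
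ratio $3$ in directed graphs and $5$ in undirected graphs.
\end{theorem}

This implies the main theorem of~\cite{BN}. It also answers the question, left
open there, whether the directed ratio $3$ is attainable for all $n$ and $k$.

\subsection{Related work}
Kortsarz and Nutov~\cite{KN} and Fakcharoenphol and Laekhanukit~\cite{FL}
developed the method of augmenting by covering the cuts around one minimal cut
at a time. Nutov~\cite{N14} preceded it by a primal--dual step and obtained
ratio $O(1+\log\min\{d,n/d\})$, the best general bound before~\cite{BN}. For
$n\ge3k-5$ he later reached $3$ in directed graphs and $4$ in undirected
graphs~\cite{N18}. The latter bound is better than ours in its range, as are
the directed bounds of~\cite[Appendix~B]{BN} when $d$ is very small.

In a second paper, Belgi and Nutov~\cite{BN2} treat the more general problem of
finding a cheapest $k$-connected spanning subgraph. They obtain ratios $12$
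(directed) and $23$ (undirected) from a metric decomposition of the nodes and
an analysis of extreme points of the LP. We use neither tool.

\subsection{Biset covering formulation}\label{sec:bisets}
We keep the notation of~\cite{BN}. A \textbf{biset} $\bs A=(A,A^+)$ consists of
two node sets $A\subs A^+$. It has \textbf{inner part} $A$, \textbf{boundary}
$\partial\bs A=A^+\setminus A$, \textbf{co-set} $A^*=V\setminus A^+$ and
\textbf{co-biset} $\bs A^*=(A^*,V\setminus A)$. Members of biset families are
always \textbf{proper}, meaning that $A\ne\emptyset$ and $A^*\ne\emptyset$.
The symbols $\subs,\cap,\cup$ act on both components. Thus $\bs A\cap\bs B$ has
co-set $A^*\cup B^*$, and $\bs A\cup\bs B$ has co-set $A^*\cap B^*$.

A directed edge $uv$ \textbf{covers} $\bs A$ when $u\in A$ and $v\in A^*$. An
undirected edge covers $\bs A$ when one of its orientations does. It is
immediate that
\begin{equation}\label{eq:corner}
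 \text{an edge covering $\bs A\cap\bs B$ or $\bs A\cup\bs B$ covers $\bs A$ or $\bs B$.}
\end{equation}
For a family $\FF$, the \textbf{residual family} $\FF^J$ consists of the members
covered by no edge of $J$, and the \textbf{cores} of $\FF$ are its
inclusion-minimal members. With $\delta(\bs A)$ denoting the edges of $L$ that
cover $\bs A$, the \textbf{biset LP} is
\[
 \tau(\FF)=\min\Bigl\{\sum_{e\in L}c_ex_e:\ x\ge0,\quad
 \sum_{e\in\delta(\bs A)}x_e\ge1\ \text{ for all }\bs A\in\FF\Bigr\}.
\]
Its feasible solutions are the \textbf{fractional covers} of $\FF$.

\begin{definition}
We say that $\bs A,\bs B$ \textbf{intersect} if $A\cap B\ne\emptyset$, and that
they \textbf{cross} if moreover $A^*\cap B^*\ne\emptyset$. Consider the
requirement $\bs A\cap\bs B,\ \bs A\cup\bs B\in\FF$ on members $\bs A,\bs B$ of
$\FF$. The family is \textbf{crossing} if this holds for all crossing pairs,
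\textbf{intersecting} if it holds for all intersecting pairs, and
\textbf{$k$-regular} if it holds for all intersecting pairs with
$|A\cup B|\le d-1$. The co-bisets of the members form the \textbf{co-family}
$\FF^*$, and $\FF$ is \textbf{symmetric} if it equals $\FF^*$.
\end{definition}

By~\eqref{eq:corner}, residual families of a crossing family are crossing. We
use two standard facts about a crossing family. First, a member that crosses a
core contains it, since their intersection is a member inside the core. Second,
the members covered by a given directed edge are closed under intersection and
union. So if there are any, there is a least and a greatest one.

As in~\cite{BN}, the family is given by a \textbf{pair oracle}. For a set $J$ of
ordered pairs of nodes, not necessarily in $L$, and a further pair $uv$, the
oracle finds in polynomial time the least and the greatest member of $\FF^J$
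covered by $uv$, if such members exist.

\begin{theorem}[Covering $k$-regular families]\label{thm:crossing}
Let $\FF$ be a crossing $k$-regular family, given by a pair oracle, in which all
boundaries have size $k$. A combinatorial polynomial-time algorithm covers $\FF$
at cost at most $3\tau(\FF)$ if the edges are directed, and at cost at most
$5\tau(\FF)$ if the edges are undirected and $\FF$ is symmetric.
\end{theorem}

This strengthens all the bounds in the general covering theorem of~\cite{BN},
and drops its assumption that $\FF^*$ is $k$-regular as well.

We recall why it implies Theorem~\ref{thm:augmentation}; see~\cite{FJ,N14}.
A proper biset covered by no edge of $G$ has a boundary of size at least $k$.
Let $\FF$ consist of those with boundary size exactly $k$. Then $G+J$ is
$(k+1)$-connected if and only if $J$ covers $\FF$, and $\FF$ is symmetric when
$G$ is undirected. Let $\bs A,\bs B\in\FF$ intersect. No edge of $G$ covers
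$\bs A\cap\bs B$ or $\bs A\cup\bs B$, and the boundary sizes of these two bisets
add up to $2k$. So both are in $\FF$ whenever both are proper. The intersection
is always proper, hence $|\partial(\bs A\cup\bs B)|\le k$. The union is
therefore proper if $|A\cup B|\le d-1$, and it is proper by definition if
$\bs A,\bs B$ cross. Thus $\FF$ is crossing and $k$-regular.

\paragraph*{Ideas and techniques.}
Let $p=\lfloor d/2\rfloor$, and call a member \textbf{small} if $|A|\le p$ and
\textbf{large} otherwise. After a first purchase we finish core by core. An edge
$e$ of the fractional solution is then charged according to the number of
residual cores inside the greatest member that $e$ covers. The inner part $M_e$
of this member has fewer than $d$ nodes, which leaves room for only one large
core. The difficulty is to count the small ones. The primal--dual step
of~\cite{N14} surrounds them with disjoint clusters of more than $p$ nodes, but
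these clusters need not lie in $M_e$. Belgi and Nutov lower $p$ to about $d/3$,
buy an additional ``halo'' cover, and prove a confinement lemma that lets them
count by volume.

We instead move the cores. Choose a \textbf{root} anywhere in each cluster. We
show that the same dual solution pays for an edge set after which every
uncovered small member contains a root. There are $p+1$ disjoint ways to choose
the roots, so on average $M_e$ contains fewer than two. No further structure is
needed. In particular we do without the halo cover, the confinement lemma, the
$5/4$-rounding and the separate undirected completion of~\cite{BN}.

The other ingredients are known, and we include their proofs. The forward phase
in Section~\ref{sec:roots}, the clusters, and their size and disjointness are
due to Nutov~\cite{N14}. The backward phase is modelled on Frank's two-phase
greedy algorithm~\cite{Frank}. The freedom to choose a root inside a contracted
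set is familiar from Edmonds' branching algorithm~\cite{Edmonds}, and averaging
over disjoint choices is the usual shifting argument. The completion in
Section~\ref{sec:completion} is the two-order argument of~\cite[Section~3]{BN},
which builds on~\cite{N18}, applied to an arbitrary number of cores.

\section{The covering algorithm}\label{sec:algorithm}
Edges are directed unless stated otherwise, and running times are deferred to
Section~\ref{sec:oracle}. Following~\cite{N14}, call a family $\Sm$
\textbf{$p$-semi-intersecting} if its inner parts have at most $p$ nodes and any
intersecting $\bs A,\bs B\in\Sm$ satisfy $\bs A\cap\bs B\in\Sm$, and also
$\bs A\cup\bs B\in\Sm$ when $|A\cup B|\le p$.

\begin{lemma}[Roots]\label{lem:roots}
Let $\Sm$ be $p$-semi-intersecting. One can compute pairwise disjoint node sets
$T_0,\dots,T_p$ and edge sets $J_0,\dots,J_p\subs L$ such that, for every $h$,
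\[
 c(J_h)\le\tau(\Sm)\qquad\text{and}\qquad
 A\cap T_h\ne\emptyset\ \text{ for all }\bs A\in\Sm^{J_h}.
\]
\end{lemma}

An intersecting family is $n$-semi-intersecting, and one of $n+1$ disjoint
subsets of $V$ must be empty. So the lemma includes the known fact~\cite{Frank}
that an intersecting family can be covered at its LP value. By reversing all
edges, the same holds for a family whose co-family is intersecting.

Now let $\FF$ be as in Theorem~\ref{thm:crossing}, put $p=\lfloor d/2\rfloor$,
and let $\Sm$ consist of the small members of $\FF$. Two intersecting small
members have $|A\cup B|\le2p-1\le d-1$, so $\Sm$ is $p$-semi-intersecting by
$k$-regularity. Say that an edge $e$ \textbf{sees} a core $\bs C$ of a family
$\GG$ if $\bs C$ is contained in some member of $\GG$ that $e$ covers.

\begin{lemma}[Counting cores]\label{lem:count}
Let $J_0,\dots,J_p$ be given by Lemma~\ref{lem:roots} for the small members of
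$\FF$, and let $e$ be an edge. For each $h$, the edge $e$ sees at most one large
core of $\FF^{J_h}$. If $s_e(h)$ is the number of small cores of $\FF^{J_h}$
that it sees, then $\sum_{h=0}^p s_e(h)\le2p$.
\end{lemma}

\begin{lemma}[Two-order completion]\label{lem:completion}
Let $\GG$ be a crossing family and $\CC$ a set of its cores, and let $m_e$ be
the number of cores in $\CC$ that $e$ sees. One can compute a set $Y\subs L$
that covers all members of $\GG$ containing no core outside $\CC$, such that
every fractional cover $x$ of $\GG$ satisfies
\[
 c(Y)\le\sum_{e\in L}\frac{1+m_e}{2}\,c_ex_e .
\]
\end{lemma}

\medskip
\begin{algorithm}[H]
\caption{Covering $\FF$ by directed edges}\label{alg:main}
\KwInput{A family $\FF$ satisfying the hypotheses of Theorem~\ref{thm:crossing}, and $L,c$.}
Obtain $J_0,\dots,J_p$ from Lemma~\ref{lem:roots} for the small members of $\FF$, where $p=\lfloor d/2\rfloor$\;
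\For{$h=0,\dots,p$}{
 Obtain $Y_h$ from Lemma~\ref{lem:completion} for $\GG=\FF^{J_h}$, with $\CC$ the set of all its cores\;
}
\Return{the cheapest of the sets $J_h\cup Y_h$}\;
\end{algorithm}
\medskip

In the undirected case we replace each edge by its two orientations, each at the
original cost. We run the same algorithm, except that $\CC$ consists of the
small cores only, and return the underlying undirected edges.

\subsection{Counting the residual cores (Lemma~\ref{lem:count})}
We may assume that $e$ covers a member of $\FF$. Let $M_e$ be the inner part of
the greatest such member. Every member has $|A|+|A^*|=d$, so
$|M_e|\le d-1\le2p$.

Fix $h$. Each core of $\FF^{J_h}$ seen by $e$ has its inner part in $M_e$ and
the head of $e$ in its co-set. Distinct cores do not cross, so these inner parts
are pairwise disjoint. As $|M_e|\le2p$, at most one of them is large. Each small
one contains a node of $T_h$, whence $s_e(h)\le|T_h\cap M_e|$. The sets $T_h$
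are disjoint, so $\sum_h s_e(h)\le|M_e|\le2p$.\hfill$\square$

\section{Moving the roots (Lemma~\ref{lem:roots})}\label{sec:roots}
We run one forward phase, followed by a separate backward phase for each set of
roots.

\paragraph*{Forward phase.}
For $i=1,2,\dots$, as long as $e_1,\dots,e_{i-1}$ do not cover $\Sm$, choose a
core $\bs U_i$ of $\Sm^{\{e_1,\dots,e_{i-1}\}}$. Raise its dual variable $y_i$
from zero as far as the constraints
\[
 \sum_{j\le i:\ e\in\delta(\bs U_j)}y_j\le c_e\qquad(e\in L)
\]
allow, and let $e_i$ be an edge covering $\bs U_i$ whose constraint is tight.
This produces a list $e_1,\dots,e_q$ of distinct edges that covers $\Sm$. Their
constraints stay tight, and $\sum_iy_i\le\tau(\Sm)$ by weak duality. We have
\begin{equation}\label{eq:absorb}
 \text{if $\bs A\in\Sm$ intersects $\bs U_i$ and none of $e_1,\dots,e_{i-1}$
 covers $\bs A$, then $\bs U_i\subs\bs A$.}
\end{equation}
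Indeed, $\bs A\cap\bs U_i\in\Sm$ is uncovered at step $i$ by~\eqref{eq:corner},
so it equals the core $\bs U_i$. No edge covers a biset chosen after it, so
\eqref{eq:absorb} gives
\begin{align}
 &\text{if $i<j$ and $\bs U_i,\bs U_j$ intersect, then $\bs U_i\subsetneq\bs U_j$;}\label{eq:laminar}\\
 &\text{if $e_j$ covers $\bs U_i$, then $i\le j$ and $\bs U_i\subs\bs U_j$.}\label{eq:up}
\end{align}
For~\eqref{eq:up}, note that the tail of $e_j$ lies in $U_i\cap U_j$.

Let $\PP$ be the family of inclusion-maximal bisets among
$\bs U_1,\dots,\bs U_q$. By~\eqref{eq:laminar} their inner parts are pairwise
disjoint. By~\eqref{eq:laminar} and~\eqref{eq:up}, if $\bs U_i\in\PP$ then $e_i$
is the only edge of the list covering $\bs U_i$. The \textbf{cluster} of a node
set $A$ is
\[
 \cl(A)=A\cup\bigcup\{U:\bs U\in\PP,\ U\cap A\ne\emptyset\}.
\]

\paragraph*{Backward phase.}
Fix any $T\subs V$, and call a biset \textbf{$T$-free} if its inner part avoids
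$T$. For $i=q,\dots,1$, keep $e_i$ if $\bs U_i$ is $T$-free and no edge kept so
far covers $\bs U_i$. Let $J(T)$ be the set of kept edges. It covers every
$T$-free $\bs U_i$. By~\eqref{eq:up}, the scan treats the members of $\PP$
independently:
\begin{equation}\label{eq:local}
 \text{if $\bs U_i\subs\bs U\in\PP$, then whether $e_i\in J(T)$ depends only on $T\cap U$.}
\end{equation}
A member of $\Sm$ \textbf{survives} $T$ if it is $T$-free and $J(T)$ does not
cover it. Our aim is to find $p+1$ disjoint sets $T$ that nothing survives.

\paragraph*{Claim 1. Cost.}
\emph{Each $\bs U_i$ is covered by at most one edge of $J(T)$, and
$c(J(T))\le\tau(\Sm)$.}

Suppose that kept edges $e_j,e_l$ with $j<l$ both cover $\bs U_i$. Then
$\bs U_i\subs\bs U_j\subs\bs U_l$ by~\eqref{eq:up} and~\eqref{eq:laminar}. The
edge $e_l$ goes from $U_i\subs U_j$ to $U_l^*\subs U_j^*$, so it covers
$\bs U_j$, and $e_j$ would not have been kept. Since all kept edges are tight,
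$c(J(T))=\sum_iy_i\,|J(T)\cap\delta(\bs U_i)|\le\sum_iy_i\le\tau(\Sm)$.

\paragraph*{Claim 2. Size of a cluster.}
\emph{If $\bs A$ survives $T$, then $|\cl(A)|>p$.}

Otherwise take an inclusion-maximal survivor $\bs A$ with $|\cl(A)|\le p$. Let
$e_i$ be the first edge of the list that covers $\bs A$. Its tail lies in
$U_i\cap A$, so $\bs U_i\subs\bs A$ by~\eqref{eq:absorb}. Hence $\bs U_i$ is
$T$-free, and some $e_j\in J(T)$ covers it. By~\eqref{eq:up} we have
$\bs U_i\subs\bs U_j$ and $i\le j$. In fact $i<j$, as $e_j$ does not cover
$\bs A$.

Put $\bs A'=\bs A\cup\bs U_j$. The member of $\PP$ containing $\bs U_j$
intersects $\bs A$, so $\cl(A')=\cl(A)$. Thus $|A'|\le p$ and $\bs A'\in\Sm$.
Also $\bs A'$ is $T$-free, because $e_j$ was kept. An edge of $J(T)$ covering
$\bs A'$ would cover $\bs U_j$ by~\eqref{eq:corner}, so it would be $e_j$ by
Claim~1. But $e_j$ has its tail in $U_i\subs A$, so it would then cover $\bs A$.
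Therefore $\bs A'$ survives, and maximality gives $\bs U_j\subs\bs A$. Now $e_i$
goes from $U_i\subs U_j$ to $A^*\subs U_j^*$. It covers $\bs U_j$, contrary to
$i<j$.

\paragraph*{Claim 3. Members of $\PP$ in a cluster.}
\emph{If $\bs A$ survives $T$ and intersects $\bs U_i\in\PP$, then the tail of
$e_i$ lies in $A$, and $\bs U_i$ is $T$-free.}

The member $\bs A\cap\bs U_i$ of $\Sm$ is $T$-free, and its cluster $U_i$ has at
most $p$ nodes. By Claim~2, an edge of $J(T)$ covers it. This edge has its tail
in $A$ and does not cover $\bs A$. So it covers $\bs U_i$ and must be $e_i$.
Since $e_i$ was kept, $\bs U_i$ is $T$-free.

\paragraph*{Choosing the roots.}
First take $T=\emptyset$, and let $\bs C_1,\dots,\bs C_r$ be the cores of
$\Sm^{J(\emptyset)}$. Their inner parts are pairwise disjoint, since this family
contains the intersection of any two intersecting members. By Claim~3, no member
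of $\PP$ intersects two of them. Hence the clusters $\cl(C_1),\dots,\cl(C_r)$
are pairwise disjoint, and each has at least $p+1$ nodes by Claim~2. We can
therefore choose pairwise disjoint sets $T_0,\dots,T_p$, each containing one
node from each of these clusters. Put $J_h=J(T_h)$. Claim~1 bounds its cost.

Suppose that some $\bs A$ survives $T_h$. By Claim~3, all members of $\PP$ that
intersect $\bs A$ are $T_h$-free, so $\cl(A)\cap T_h=\emptyset$. If $e_i$ has
its tail in $A$, then $\bs U_i$ lies in one of these members, and
by~\eqref{eq:local} the edge $e_i$ belongs to $J(T_h)$ exactly when it belongs
to $J(\emptyset)$. So $J(\emptyset)$ does not cover $\bs A$ either, and $\bs A$
contains some $\bs C_j$. But then $\cl(C_j)\subs\cl(A)$ avoids $T_h$, contrary
to the choice of $T_h$.\hfill$\square$

\section{Completion in two orders (Lemma~\ref{lem:completion})}\label{sec:completion}
We first set aside the members that need not be covered, by a device
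from~\cite{N14}. Let $Z$ be the union of the sets $K\times K^*$ over the cores
$\bs K\notin\CC$. These pairs are never bought. A member containing $\bs K$ is
covered by a pair in $K\times K^*$. Conversely, a member covered by such a pair
crosses $\bs K$ and so contains it. Thus the family to be covered is the
crossing family $\GG^Z$, and each of its members contains a core from $\CC$.

Order $\CC$ arbitrarily and begin with $Y=\emptyset$. When the turn of $\bs C$
comes, let $\RR$ consist of the members of $\GG^{Z\cup Y}$ that contain $\bs C$.
If two of them have a common co-set node, they cross, and their intersection and
union are again in $\RR$. So $\RR^*$ is intersecting, and by the remark after
Lemma~\ref{lem:roots} we can add to $Y$ a cover of $\RR$ of cost at most
$\tau(\RR)$. After the last turn, $Y$ covers $\GG^Z$. Make a second run from
scratch with the order reversed, and output the better result.

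Let $x$ be a fractional cover of $\GG$. In each turn, charge $c_ex_e$ to every
edge $e$ that covers a member of $\RR$. The restriction of $x$ to these edges
covers $\RR$ fractionally, so the charges pay for the turn. Consider an edge $e$
that is charged at all. The least member of $\GG^Z$ that it covers contains a
core $\bs C_e\in\CC$, and hence so does every member of $\GG^Z$ that it covers.
All these members are covered once $\bs C_e$ has had its turn. So $e$ is charged
only at $\bs C_e$ and at earlier cores that it sees. Each of the $m_e-1$ other
cores that it sees is earlier than $\bs C_e$ in just one run. The two runs
together therefore charge $e$ at most $2+(m_e-1)=1+m_e$ times.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:crossing} (directed ratio $3$).}
Each $J_h\cup Y_h$ covers $\FF$, and $c(J_h)\le\tau(\Sm)\le\tau(\FF)$. An
optimal fractional cover $x$ of $\FF$ is also a fractional cover of every
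$\FF^{J_h}$. By Lemma~\ref{lem:count}, in trial $h$ we have $m_e\le1+s_e(h)$,
and the average of $s_e(h)$ over the $p+1$ trials is less than $2$. By
Lemma~\ref{lem:completion}, the average of $c(Y_h)$ is at most
$\frac{1+3}{2}\sum_ec_ex_e=2\tau(\FF)$. So the cheapest trial costs at most
$3\tau(\FF)$.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:crossing} (undirected ratio $5$).}
A small member contains only small cores, so $J_h\cup Y_h$ covers all small
members of $\FF$. The underlying undirected edges then cover their co-bisets as
well. This accounts for all of $\FF$, because $\FF$ is symmetric and
$\min\{|A|,|A^*|\}\le p$ for every member. Let $\tau'$ be the LP value of the
bidirected instance. Using an undirected fractional cover on both orientations
shows that $\tau'\le2\tau(\FF)$. In trial $h$ we now have $m_e=s_e(h)$, so the
cheapest trial costs at most
$\tau'+\frac{1+2}{2}\tau'\le5\tau(\FF)$.\hfill$\square$

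\section{Oracle implementation}\label{sec:oracle}
Query the oracle for a set $J$ and all $n(n-1)$ pairs $uv$. A core $\bs C$ of
$\FF^J$ is the least answer for any pair in $C\times C^*$. Hence the cores are
the minimal bisets among the least answers, and there are fewer than $n^2$ of
them. In the same way, the maximal members of $\FF^J$ are the maximal bisets
among the greatest answers.

The procedure of Section~\ref{sec:roots} accesses its family only through the
cores of residual families. In step~1 of Algorithm~\ref{alg:main}, these are the
small cores of a family $\FF^J$. When the procedure is applied to $\RR^*$, they
are the co-bisets of those maximal members of a family $\FF^J$ that contain
$\bs C$. So both kinds can be listed. The whole algorithm makes $O(dn^2)$ calls
to this procedure, and each call has at most $|L|$ forward steps. Costs are only
added, subtracted and compared. The fractional cover $x$ appears only in the
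analysis.

For {\kca}, the members of $\FF^J$ covered by $uv$ are the $u$--$v$ node cuts of
size $k$ in the digraph $G+J$, where $G$ is bidirected if it is undirected. Such
cuts, if there are any, are minimum cuts. The least and the greatest can be read
off a maximum flow in the usual node-split network, which provides the pair
oracle.

\paragraph*{Open problems.}
The single large core in Lemma~\ref{lem:count} accounts for the difference
between the directed ratio $3$ and the ratio $5/2$ obtained above for covering
the small members. Can this loss be avoided? It would also be interesting to
know whether movable roots can shorten the proof of~\cite{BN2} for
$k$-connected spanning subgraphs.

\paragraph*{AI disclosure.}
The argument and the text were produced by a language model. They have not been
refereed or machine-checked.

\end{document}
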